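\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sect}[1]{\bigskip\begin{center}\large\textbf{#1}\end{center}\medskip}
\newcommand{\subsect}[1]{\medskip\begin{center}\textbf{#1}\end{center}\smallskip}
\newcommand{\eop}{{\hfill $\Box$}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Dominated switching systems with complex or real matrices:
generic finiteness and invariant norms}
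\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that the joint spectral radius of almost every finite set of matrices is
attained by a finite product. We prove this on an explicit open set of $m$-tuples of
$d\times d$ matrices, complex or real, for all $m$ and~$d$. The set is the principal component
of the tuples that are dominated of indices one and two. For $d=2$ it contains all complex
tuples that map a disc into its interior and all generators of Schottky groups. In every
dimension it contains a complex neighbourhood of the totally positive tuples. Outside a
relatively closed subset of measure zero, each of its tuples has finitely many dominant
products and a Barabanov norm which is the maximum of finitely many moduli of linear
functionals.

\bigskip
\noindent\textbf{Key words:} {\em linear switching system, joint spectral radius, finiteness
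conjecture, Barabanov norm, complex polytope, dominated splitting, Rauzy graph}

\begin{flushright}
\textbf{AMS 2020 subject classification} {\em 15A60, 93D20, 37D30, 37B10}
\end{flushright}
\end{abstract}

\sect{1. Introduction}

The fastest growth of a linear switching system can be found exactly when it is produced by a
periodic switching law. Protasov and Musaeva~\cite{PM} proved that such a law exists for every
planar continuous-time system. The same is true in dimension three~\cite{BMo}, but not in
dimension four~\cite{Mo}. In discrete time it fails already in the plane, and it is expected
to hold for generic systems instead; see~\cite{Ma} and \cite[subsection~2.2]{PM}. In this paper
we prove the generic statement for a class of systems that is open in the space of all tuples
of matrices. There are no restrictions on the dimension or on the number of matrices, and the
matrices may be complex. For arbitrary tuples the problem remains open (Remark~\ref{r.open}).
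\medskip

\textbf{Discrete-time systems.} Let $\F$ be $\co$ or $\re$, let $m,d\ge2$, and let
$\cA=(A_1,\dots,A_m)$ be a tuple of $d\times d$ matrices over~$\F$. It defines the system
$y_{k+1}=A_{x_k}y_k$, where the {\em switching law} $(x_k)$ takes values in $\{1,\dots,m\}$.
For a word $w=a_1\dots a_n$ we put $|w|=n$ and $A_w=A_{a_n}\cdots A_{a_1}$, and we denote by
$\lambda(w)$ an eigenvalue of~$A_w$ of largest modulus. The {\em joint spectral radius} is
$$
\rho\ =\ \rho(\cA)\ =\ \lim_{n\to\infty}\ \max_{|w|=n}\|A_w\|^{1/n}.
$$
The tuple has the {\em finiteness property} if $|\lambda(w)|=\rho^{|w|}$ for some~$w$.
Finitely many primitive words $w_1,\dots,w_r$ with this property, distinct up to cyclic shifts,
are called {\em dominant} if there is $q<1$ such that $|\lambda(w)|\le q\rho^{|w|}$ whenever $w$
is not a power of a cyclic shift of one of them. A norm $\|\cdot\|$ is {\em Barabanov} if
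$\max_a\|A_ay\|=\rho\|y\|$ for all~$y$.
\medskip

\textbf{The generic finiteness conjecture.} Lagarias and Wang~\cite{LW} conjectured that every
tuple has the finiteness property. This was disproved in~\cite{BM}; see also~\cite{BTV}.
Maesumi~\cite{Ma} then conjectured that the counterexamples have Lebesgue measure zero.
Computations suggest that a typical tuple even has dominant words, which is the condition
behind the termination of the invariant polytope algorithm~\cite{GP1,GP2}. The complex
polytopes that occur there come from~\cite{GWZ}.

The published results known to us concern pairs of real $2\times2$ matrices for which the
optimal laws can be listed: they are either Sturmian or of a few explicit
forms~\cite{BM,Ga,JP,La,MS}. For general pairs the optimal product is not even generically
unique~\cite{BL}. Bochi and Rams~\cite{BR} proved that the optimal laws have zero entropy for
dominated real $2\times2$ tuples under a non-overlapping condition. In ergodic optimization,
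typical periodicity is known in infinite-dimensional spaces of
potentials~\cite{Co,GSZ,HKL}. A tuple of matrices, however, has only $md^2$ entries, and it
cannot be perturbed along one long word without changing all the others.
\medskip

\textbf{Dominated tuples.} A tuple of invertible matrices is {\em dominated of index $k$} if
the singular values of its products satisfy $\sigma_{k+1}(A_w)\le C\theta^{|w|}\sigma_k(A_w)$
for some $C$ and $\theta<1$. For $k=d$ this condition is void. The complex tuples that are
dominated of indices $1$ and~$2$ form an open set~\cite{BG}. Let $\cD$ be its {\em principal
component}, that is, the connected component containing the constant tuples $(A,\dots,A)$ of
this set. We put $\cD_\F=\cD\cap(\F^{d\times d})^m$. Explicit subsets of~$\cD$ are given in
Section~6.
\medskip

\textbf{The main results.}

\begin{theorem}\label{th.main}
For $\F=\co$ and for $\F=\re$, there is an open subset $\cU\subset\cD_\F$ of full Lebesgue
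measure such that every $\cA\in\cU$ has dominant words. In particular, the tuples from $\cD_\F$
without the finiteness property form a nowhere dense set of measure zero.
\end{theorem}

\begin{cor}\label{c.norm}
Every irreducible $\cA\in\cU$ has a Barabanov norm of the form
$\|y\|=\max_{1\le j\le N}|\ell_j(y)|$, where the $\ell_j$ are linear functionals.
\end{cor}

The exceptional set in Theorem~\ref{th.main} cannot be removed, since the counterexamples
of~\cite{JP} are pairs of positive matrices and belong to~$\cD$.
\medskip

\textbf{Novelty.} In the real plane, extremal trajectories respect the cyclic order of
directions. This fact is the basis of~\cite{BM,BR}, and the order of the circle is used in a
similar way, together with transversality, in~\cite{GS,GSZ}. We borrow from these works the
plan of first proving that optimal sequences have low complexity. Over~$\co$ there is no
order, and we replace it by three arguments.

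1) A closed chain of extremal pasts and futures defines a complex number. Extremality makes its
real part almost zero. Its imaginary part is the flux of the gradient of a convex function, so
it is not small. For a generic tuple these two facts are incompatible (Section~3).

2) To use this, one needs a short list of words, independent of the tuple, which contains the
extremal ones. We obtain it by counting sign patterns of polynomials (subsection~4.1).

3) The remaining aperiodic sequences are excluded by continuing the tuple analytically to the
transfer matrices of a Schr\"odinger operator and applying Kotani's theorem (subsections~4.2
and~5.1).
\medskip

\textbf{Notation.} A two-sided sequence $x$ is written as $(p,f)$, with the {\em past}
$p=\dots x_{-2}x_{-1}$ and the {\em future} $f=x_0x_1\dots$. The shift is~$T$, and $w^\infty$
is the periodic sequence with $x_0\dots x_{|w|-1}=w$. For a subshift~$X$, let $L_n(X)$ be the
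set of its words of length~$n$, and put
$$
N_X(n)=\#L_n(X),\qquad s_X(n)=N_X(n+1)-N_X(n).
$$
The {\em Rauzy graph} $G_n(X)$ has vertices $L_n(X)$ and edges $L_{n+1}(X)$; an edge goes from
its prefix to its suffix. A closed walk is identified with the word $w$ such that the walk
reads~$w^\infty$. A {\em cycle} is a closed walk without repeated vertices. A word is {\em left
special} if it has at least two one-letter extensions to the left. The number of such words of
length $n$ is between $s_X(n)/m$ and~$s_X(n)$.

We write $\kappa(\omega)\ge1$ for the prefix Kolmogorov complexity of a finite
object~$\omega$; see~\cite{LV}. We use two facts: $\sum_\omega2^{-\kappa(\omega)}\le1$, and an
effective self-delimiting description of $\omega$ by $k$ bits gives $\kappa(\omega)\le k+O(1)$.
Positive constants $c,C$ may depend on the tuple, but not on the words.

\sect{2. Auxiliary results}

The problem is local. We fix a closed ball $B\subset\cD_\F$ such that the concentric closed
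complex ball with radius $100$ times larger lies in~$\cD$, and consider $\cA\in B$.

\subsect{2.1. Extremal sequences}

We recall the standard consequences of domination; see~\cite{BG}. Every sequence $x=(p,f)$
carries a splitting $\co^d=E_1\oplus E_2\oplus E_3$ of dimensions $1,1,d-2$, which $A_{x_0}$
maps to the splitting of~$Tx$. The spaces $E_1$ and $E_1\oplus E_2$ depend only on~$p$, while
$E_2\oplus E_3$ and $E_3$ depend only on~$f$. Let $u(p)$ span~$E_1$, let $v(f)$ be a row with
kernel $E_2\oplus E_3$, and let $\Pi_1(x),\Pi_2(x)$ be the projections onto $E_1,E_2$. The
projections are holomorphic in $\cA\in\cD$ and are real for real tuples.

Uniformly on compact subsets of~$\cD$, the projections are bounded, they change by
$O(\theta^n)$ when $x$ is changed outside $[-n,n]$, and
\begin{equation}\label{eq.split}
A_w=\lambda(w)\Bigl[\Pi_1(w^\infty)+z_w\Pi_2(w^\infty)+O\bigl(|z_w|\theta^{|w|}\bigr)\Bigr],
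\qquad C^{-|w|}\le|z_w|\le C\theta^{|w|}.
\end{equation}
Here $z_w$ is the ratio of the second eigenvalue of $A_w$ to the first, and $\theta<1$ may be
taken rational. The functions $|w|^{-1}\log|\lambda(w)|$ and $|w|^{-1}\log|z_w|$ are
pluriharmonic on~$\cD$ and locally bounded, uniformly in~$w$.

By~(\ref{eq.split}), the products $\rho^{-|w|}A_w$ are bounded. Hence there is a norm on $\F^d$
in which $\|A_a\|\le\rho$ for all~$a$. We fix it, and normalize $u(p)$ and $v(f)$ in this norm
and in its dual. Put
$$
\varphi(x)=\log\bigl(\|A_{x_0}u(p)\|/\rho\bigr)\le0,\qquad
Z=\{x:\ \varphi(T^jx)=0\ \mbox{for all}\ j\in\z\}.
$$
The sum of $\varphi$ over a period of $w^\infty$ equals $\log(|\lambda(w)|/\rho^{|w|})$. Let
$Y_n$ be the set of sequences whose factors of length $n+1$ are edges lying on cycles of
$G_n(Z)$. These subshifts decrease. Their intersection $K\subset Z$ is our main object.

\begin{lemma}\label{l.K}
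{\rm(a)} We always have $|v(f)A_Wu(p)|\le\rho^{|W|}$. If in the sequence $pWf$ the sum of
$\varphi$ over the positions of $W$ and the next $n$ positions is at least $-\eta$, then
$|v(f)A_Wu(p)|\ge\rho^{|W|}(1-\eta-C\theta^n)$.

{\rm(b)} The set $K$ is nonempty, and every edge of $G_n(K)$ lies on a cycle. Along closed
walks of $G_n(K)$ we have $|\varphi|\le C\theta^n$.
\end{lemma}
{\tt Proof.} (a) The upper bound is clear. Let $F$ be the prefix of $f$ of length~$n$. Then
$\|A_FA_Wu(p)\|\ge e^{-\eta}\rho^{|W|+n}$. By~(\ref{eq.split}),
$\rho^{-n}A_F=y\,v(f)+O(\theta^n)$ with $\|y\|\le1$. The lower bound follows.

(b) There are words of every length with $\|A_w\|=\rho^{|w|}$. The sums of $\varphi$ over
their periods are bounded, so these periods contain arbitrarily long stretches with sums
arbitrarily close to zero. Thus $Z$ is nonempty, and so are all $Y_k$ and~$K$. For large $k$ we
have $L_{n+1}(Y_k)=L_{n+1}(K)$, and each of these words occurs in a periodic point of~$Y_k$.
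This gives the cycles. The last claim holds because $\varphi=0$ on~$K$.
\eop

\subsect{2.2. Two test families}

The $(d-1)$th symmetric power of a dominated $2\times2$ tuple is dominated of all indices. We
apply this to the tuples
$$
\begin{pmatrix}1&0\\ a&z\end{pmatrix},\quad 0<|z|<1,\qquad\mbox{and}\qquad
\begin{pmatrix}\zeta-a&-1\\ 1&0\end{pmatrix},\quad |\zeta|>m+2,
$$
where $a=1,\dots,m$, and denote the results by $\cT_z$ and $\cJ_\zeta$. Replacing $a$ by $ta$,
$t\in[0,1]$, we join them to constant tuples. So both families lie in~$\cD$. For $\cT_z$, the
space $E_3$ is spanned by the last $d-2$ basis vectors, and $u(p)$ is proportional to
\begin{equation}\label{eq.xi}
(1,\xi_p,\dots,\xi_p^{d-1})^T,\qquad \xi_p(z)=\sum_{k\ge0}x_{-k-1}z^k .
\end{equation}

The second family belongs to the operators
$(J_x\psi)_j=\psi_{j-1}+x_j\psi_j+\psi_{j+1}$ on $\ell^2(\z)$; see~\cite{DF} for their basic
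theory. Let $\nu_w$ be the density of states of $J_{w^\infty}$. Its $k$th moment is the mean
diagonal entry of $J_{w^\infty}^k$, so it belongs to $|w|^{-1}\z$. For $t$ outside the
spectrum, $\nu_w((-\infty,t))$ also belongs to $|w|^{-1}\z$. At the tuple $\cJ_\zeta$, the
Thouless formula gives
\begin{equation}\label{eq.thouless}
\frac{\log|\lambda(w)|}{(d-1)|w|}\ =\ -\,\frac{\log|z_w|}{2|w|}\ =\
\int\log|\zeta-t|\,d\nu_w(t).
\end{equation}

Transposition preserves $\cD$ and exchanges pasts with futures. Therefore every statement
below about pasts has a counterpart for futures.

\subsect{2.3. Generic tuples}

We regard the space of tuples as $\re^D$. Let a real function $G$ on a ball $B'\subset\re^D$
extend holomorphically, with modulus at most~$1$, to the concentric ball in $\co^D$ of twice
the radius. Let $M=\max_{B'}|G|>0$. The Remez inequality for analytic functions~\cite{Br,NSV}
says that
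$$
{\rm mes}\,\{\cA\in B':\ |G(\cA)|\le\varepsilon M\}\ \le\
C\varepsilon^{\,c/\log(e/M)}\,{\rm mes}\,B',
$$
where $c,C$ depend only on~$D$.

\begin{lemma}\label{l.small}
Let $(G_\omega,B_\omega,M_\omega)$ be a family of such data, indexed by finite objects, with
balls of bounded radii. For almost every $\cA$ there is $C$ such that
$$
\log\frac1{|G_\omega(\cA)|}\ \le\ C\,\kappa(\omega)\,\log\frac e{M_\omega}
\qquad\mbox{whenever}\quad\cA\in B_\omega .
$$
\end{lemma}
{\tt Proof.} Take $\varepsilon=\exp(-t\kappa(\omega)\log(e/M_\omega))$. The exceptional sets
have total measure at most $C\sum_\omega e^{-ct\kappa(\omega)}$, which tends to zero as
$t\to\infty$.
\eop

This lemma is applied to countably many families. From now on, until the end of
subsection~5.1, the tuple $\cA$ is assumed to lie outside all the resulting null sets.

\begin{prop}\label{p.entropy}
The subshift $K$ has zero entropy: $\log N_K(n)=o(n)$.
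\end{prop}
We prove this in the Appendix.

\begin{lemma}\label{l.sep}
There are $n_*$ and $c>0$ with the following property. Let the pasts $p,p'$ end with different
letters, and let the central words of length $2n_*$ of $(p,f)$ and $(p',f)$ occur in~$K$. Then
the lines spanned by $u(p)$ and $u(p')$ in $\co^d/E_3(f)$ make an angle at least~$c$.
\end{lemma}
{\tt Proof.} The angle is comparable to the Frobenius norm of
$\Phi=\Pi_2(p,f)\Pi_1(p',f)$. This is a holomorphic function of the tuple, and it is not
identically zero by~(\ref{eq.xi}). The triples $(p,p',f)$ with different last letters form a
compact set, so $\max_B\|\Phi\|$ is bounded below on it.

Suppose that $\Phi(\cA)=0$ for some $(p,f),(p',f)\in K$. Keep $n$ letters of each of
$p,p',f$, and replace the other letters by~$1$. For the new triple, $\|\Phi(\cA)\|\le
C\theta^n$, while its complexity is $o(n)$ by Proposition~\ref{p.entropy}. This contradicts
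Lemma~\ref{l.small} for the functions $c\|\Phi\|^2$. Thus $\Phi(\cA)\ne0$ for all such triples,
and the lemma follows by compactness.
\eop

\sect{3. Circuits in extremal sequences}

A subshift $X$ is called {\em tight up to $n$} if $L_{2n_*}(X)\subset L_{2n_*}(K)$ and
$$
|v(f)A_Wu(p)|\ \ge\ \rho^{|W|}\bigl(1-|z_W|\theta^{|W|}\bigr)
\qquad\mbox{for all}\quad pWf\in X,\quad 1\le|W|\le n .
$$
By Lemma~\ref{l.K}, $K$ is tight up to every~$n$.

A {\em circuit} in $X$ with {\em core} $W$, {\em margin} $L$ and {\em depth} $a$ is a list
$\omega=(W;P_1,\dots,P_k;F_1,\dots,F_k)$, $k\ge2$, with the following properties:

1) $|P_i|=|F_i|=L$, and the words $P_iWF_i$ and $P_{i+1}WF_i$ occur in $X$ for all $i$ modulo~$k$;

2) the suffixes of length $a$ of the $P_i$ are pairwise different, and so are the prefixes of
length $a$ of the~$F_i$.

\noindent A circuit with $k=2$ and $a=1$ is a {\em rectangle}. The aim of this section is to
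show that circuits have short margins.

\begin{prop}\label{p.circuit}
There is $C_0$ such that every circuit with $L\le|W|$, in a subshift that is tight up to
$|W|$, satisfies
$$
L\ \le\ C_0\,a\,k^2\,\bigl(\kappa(\omega)+\log|W|\bigr).
$$
\end{prop}

The first ingredient is a fact of convex geometry.

\begin{lemma}\label{l.flux}
Let $U_1,\dots,U_k$ and $V_1,\dots,V_k$ be complex numbers such that $|U_i-U_j|$ and
$|V_i-V_j|$ belong to $[\sigma,1]$ for $i\ne j$. Suppose that for some real $a_i,b_j$ and some
$\tau>0$ the numbers $d_{ij}=a_i+b_j-\Rea(U_iV_j)$ satisfy
$$
d_{ij}\ge-\tau\quad\mbox{for all}\ i,j,\qquad d_{ii}\le\tau,\qquad d_{i+1,i}\le\tau .
$$
Assume that $\tau_*=\tau(100/\sigma)^{k^2}\le\sigma^4/(100k)$. Then one can keep $k'\ge2$ of
the $U_i$ and $k'$ of the $V_j$, and number them cyclically, so that
$S=\sum_i(U_{i+1}-U_i)V_i$ satisfies
$$
|S|\ge\sigma^2/4,\qquad |\Rea S|\le2k\tau_* .
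$$
\end{lemma}
{\tt Proof.} There is $\tau'\in[\tau,\tau_*]$ such that no $d_{ij}$ lies in
$(\tau',100\tau'/\sigma]$. Join $U_i$ to $V_j$ if $d_{ij}\le\tau'$. This bipartite graph has a
cycle. We keep a shortest one, which has no chords, and number it so that $V_i$ is joined to
$U_i$ and $U_{i+1}$. Summing along it gives $|\Rea S|\le2k\tau'$. If $k'=2$, then
$|S|=|U_1-U_2||V_1-V_2|\ge\sigma^2$. So let $k'\ge3$.

Put $g_j(U)=\Rea(UV_j)-b_j$ and $g=\max_jg_j$, where $j$ runs over the cycle. Move each $U_i$
to the nearest point $U_i'$ of the line $g_{i-1}=g_i$. The displacement is at most
$2\tau'/\sigma$, so $S$ changes by at most $\sigma^2/50$. By the choice of~$\tau'$, exactly two
functions are maximal at~$U_i'$, namely $g_{i-1}$ and $g_i$. Hence $g_i$ is the only maximal
function on the open segment $(U_i',U_{i+1}')$. It follows that these segments bound a simple
polygon~$\Omega$.

Writing $U=x+iy$, we have $\Ima(V_i\,dU)=g_x\,dy-g_y\,dx$ on the $i$th side. By Green's
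formula,
$$
\Bigl|\Ima\sum_i(U'_{i+1}-U'_i)V_i\Bigr|\ =\ \int_\Omega\Delta g .
$$
The measure $\Delta g$ is carried by the segments on which two of the $g_j$ are maximal, and
its linear density is at least~$\sigma$. Take a circle of radius less than $\sigma/2$ centered
at~$U_1'$. It crosses the first side exactly once, and one of its arcs goes inside $\Omega$
from this side to another side. The maximal function changes along this arc. So each of these
circles meets the support of $\Delta g$ inside~$\Omega$. This part of the support therefore has
length at least $\sigma/2$, and $\int_\Omega\Delta g\ge\sigma^2/2$.
\eop

The second ingredient says that such a number is generically not close to the imaginary axis.
For a word $W$ and a list $\omega=(W;P_1,\dots,P_k;F_1,\dots,F_k)$, put
$$
Q_W(p,f)=\frac{v(f)\Pi_2(W^\infty)u(p)}{v(f)\Pi_1(W^\infty)u(p)},\qquad
S_\omega=\sum_{i=1}^k\bigl(Q_W(p_{i+1},f_i)-Q_W(p_i,f_i)\bigr),
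$$
where $p_i=\dots11P_i$ and $f_i=F_i11\dots$. The functions $Q_W(p,f)$ are holomorphic on~$\cD$
and locally uniformly bounded.

\begin{lemma}\label{l.phase}
There are $c,C$ such that, whenever $1+\log k\le t\le c|W|$ and $|S_\omega|\ge e^{-t}$ at the
tuple~$\cA$, we have
$$
|\Rea(z_WS_\omega)|\ \ge\ |z_W|\exp\bigl(-Ct\,(\kappa(\omega)+\log|W|)\bigr).
$$
\end{lemma}
For $\F=\re$ this is trivial. The complex case is proved in the Appendix.
\medskip

{\tt Proof of Proposition~\ref{p.circuit}.} Suppose that the inequality fails with a
large~$C_0$. Both projections in the definition of $Q_W$ have rank one. Hence, for a small
constant~$c_0>0$,
$$
c_0\,\frac{z_W}{|z_W|}\,Q_W(p,f)\ =\ U(p)V(f),\qquad |U|,|V|\le1/2 .
$$
Here $U(p)$ is a constant multiple of the ratio of the $E_2$ and $E_1$ coordinates of $u(p)$ in
the splitting of $W^\infty$, taken with respect to unit vectors. The function $V$ is defined
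dually.

Thus $|U(p_i)-U(p_j)|$ is comparable to the angle between $u(p_i)$ and $u(p_j)$ modulo
$E_3(WW\dots)$. Move the common suffix of $P_i$ and $P_j$ from the past to the future. It has
fewer than $a$ letters, and each letter changes the angle by a bounded factor. Since
$L-a\ge n_*$, Lemma~\ref{l.sep} now applies. So the points $U_i=U(p_i)$ are separated by
$\sigma=C^{-a}$, and so are the points $V_j=V(f_j)$.

Let $p$ end with $P_i$ and let $f$ begin with~$F_j$. By~(\ref{eq.split}) and $L\le|W|$,
$$
\frac{c_0}{|z_W|}\,\log\frac{|v(f)A_Wu(p)|}{\rho^{|W|}}\ =\
\Rea(U_iV_j)-\alpha(p)-\beta(f)+O(\theta^L)
$$
for some real functions $\alpha,\beta$. Extend each of the $2k$ words of the circuit to a
sequence $pWf$ of the subshift. The left hand side is $O(\theta^L)$ for these $2k$ pairs
$(p,f)$, and it is nonpositive for all pairs. If two of the chosen pasts end with the
same~$P_i$, then exchanging them shows that their values of $\alpha$ differ by $O(\theta^L)$.
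The same holds for~$\beta$. Hence Lemma~\ref{l.flux} applies with $\tau=C\theta^L$.

We obtain a list $\omega'$ with $\kappa(\omega')\le\kappa(\omega)+Ck\log k$ such that
$$
|S_{\omega'}|\ge C^{-a},\qquad |\Rea(z_WS_{\omega'})|\le|z_W|\,C^{ak^2}\theta^L .
$$
Since $k\le m^a$, we may use Lemma~\ref{l.phase} with $t=Ca$. It gives
$L\le Cak^2(\kappa(\omega)+\log|W|)$ with $C$ independent of~$C_0$, which is a contradiction.
\eop

\sect{4. The complexity of extremal sequences}

We count words by means of special words and Rauzy graphs, as in~\cite{Ca}.

\begin{lemma}\label{l.count}
Suppose that $X$ has no rectangle with margin $L$ and core length in $[l,n]$. Suppose also that
a word of length $l$ has at most $e$ extensions by $L$ letters on each side. Then
$$
s_X(j)\ \le\ m\,e^3\min\{N_X(l),s_X(l)\},\qquad l+L\le j\le n .
$$
In particular, if $l=L$, then $s_X(j)\le mN_X(L)^4$ for these $j$, and
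$N_X(n)\le2mnN_X(L)^4$.
\end{lemma}
{\tt Proof.} Write a left special word of length $j$ as $W'F$ with $|F|=L$. Choose two of its
left extensions $P,P'$ of length $L$ with different last letters. Its prefix $W_0$ of length
$l$ is left special, so there are at most $e^2\min\{N_X(l),s_X(l)\}$ triples $(P,P',W_0)$. The
triple determines~$W'$. Indeed, the longest common prefix of two different such words would be
the core of a rectangle. Given~$W'$, there are at most $e$ choices of~$F$.
\eop

\subsect{4.1. Short descriptions}

\begin{prop}\label{p.descr}
For large $n$, we have $N_K(n)\le n^C$, and every word of $K$ of length at most $n$ satisfies
$\kappa(w)\le C\log^3n$.
\end{prop}
{\tt Proof.} The proof has three steps. Let $\delta>0$ be small, and let $n_0\ge2n_*$ be a
large power of two with $N_K(n_0)\le e^{\delta n_0}$. Below, $n\ge n_0$ runs over powers of
two.
\smallskip

1. {\em There are sets $\cL_n\supset L_n(K)$ which are defined by finitely many inequalities
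and consist of almost extremal words.}

Put $\cL_{n_0}=L_{n_0}(K)$. Given $\cL_n$, consider the graph whose edges are the
$M=(\#\cL_n)^2$ concatenations of two words from~$\cL_n$. Each edge goes from its prefix to its
suffix of length $2n-1$. The edge $w$ with prefix $w^-$ has weight
$\|A_w\|_F^2/\|A_{w^-}\|_F^2$, where the norm is Frobenius. By~(\ref{eq.split}), the geometric
mean of the weights along a closed walk $w$ is $|\lambda(w)|^{2/|w|}(1+O(\theta^n))$.

Among the closed walks of length at most~$M$, keep those whose mean is at least
$1-\theta^{n/2}$ times the largest one. Let $X_{2n}$ be the union of their periodic orbits, and
let $\cL_{2n}=L_{2n}(X_{2n})$. By Lemma~\ref{l.K}(b) and induction, all cycles of
$G_{2n-1}(K)$ are kept, and $\cL_{2n}\supset L_{2n}(K)$. Also
$L_{n'}(X_{2n})\subset\cL_{n'}$ for all powers of two $n'\in[n_0,n]$. In particular,
$\#\cL_n\le e^{\delta n}$.

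The mean of $\varphi$ along a kept walk is at least $-C\theta^{n/2}$. Since $\varphi\le0$, it
follows that $\varphi\ge-CM\theta^{n/2}\ge-\theta^{n/3}$ on~$X_{2n}$. By Lemma~\ref{l.K}(a) and
the lower bound for $|z_W|$, the subshift $X_n$ is tight up to~$c_1n$. The constant
$c_1\in(0,1)$ does not depend on $\delta$ or~$n_0$.
\smallskip

2. {\em Let $h(n)=\log\#\cL_n$, and let $\kappa_n$ be the largest complexity of a word of $X_n$
of length at most~$n$. Then, for large $n$,}
\begin{equation}\label{eq.kappa}
\kappa_n\le3\delta n\qquad\mbox{and}\qquad
\kappa_n\le C\sum_{n'\le n}\bigl(h(n')+\log n'\bigr)^2,
\end{equation}
{\em where the sum is over powers of two.}

The first bound follows by cutting the word into blocks from~$\cL_{n_0}$. For the second, we
describe $\cL_{2n}$ when $\cL_n$ is known. For each pair of vertices and each $j\le M$, find a
walk of length $j$ with the largest product of weights. If this is done for $j\le2^i$, then it
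is done for $j\le2^{i+1}$ by comparing all choices of the middle vertex. One more round of
comparisons, between powers of these products, determines~$\cL_{2n}$.

So there are $O(1+\log M)$ rounds. In each round we need the signs of $M^{O(1)}$ polynomials of
degree $(nM)^{O(1)}$ at the point $\cA\in\re^D$. These polynomials have rational coefficients
and are determined by the earlier rounds. Now, $s$ polynomials of degree at most $\Delta$ take
at most $(Cs\Delta)^D$ sign vectors on~$\re^D$~\cite{PR}, and these vectors can be listed
effectively by Tarski's theorem. Hence the outcome of a round is described by $O(\log(nM))$
bits. Summing over all rounds and levels, and then specifying a word of $\cL_n$ and its factor,
we get~(\ref{eq.kappa}).
\smallskip

3. {\em We have $h(n)=O(\log n)$.}

Let $L\in[n_0,c_1n/2]$ be a power of two with $L\ge C_2(\kappa_n+\log n)$, where $C_2$ is large
in terms of~$C_0$. By Proposition~\ref{p.circuit}, $X_n$ has no rectangle with margin $L$ and
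core length in $[L,c_1n]$. Apply Lemma~\ref{l.count}, and cut a word of length $n$ into a
bounded number of pieces of length at most~$c_1n$. We get
\begin{equation}\label{eq.rec}
h(n)\ \le\ C_1\bigl(h(L)+\log n\bigr),
\end{equation}
where $C_1\ge1$ does not depend on $\delta$ or~$n_0$.

Put $\gamma=1/(6C_1)$, and choose $\varepsilon=2^{-j}\le c_1/2$ with
$C_1\varepsilon^\gamma<1$. Then choose $\delta<\varepsilon/(4C_2)$. By the first bound
in~(\ref{eq.kappa}), we may take $L=\varepsilon n$ for large~$n$, and~(\ref{eq.rec}) yields
$h(n)=O(n^\gamma)$. The second bound now allows $L$ of order~$n^{3\gamma}$. Since
$3\gamma C_1<1$, inequality~(\ref{eq.rec}) yields $h(n)=O(\log n)$. Then
$\kappa_n=O(\log^3n)$ by~(\ref{eq.kappa}).
\eop

By Propositions~\ref{p.circuit} and~\ref{p.descr}, for large $n$ the subshift $K$ has no
rectangle with margin $L=\lceil\log^4n\rceil$ and core length in $[L,n]$. So
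Lemma~\ref{l.count} gives, for every subshift $X\subset K$,
\begin{equation}\label{eq.polylog}
s_X(n)\le\log^Cn,\qquad N_X(n)\le n\log^Cn .
\end{equation}

\subsect{4.2. Moments and short periods}

\begin{prop}\label{p.mom}
For large $n$, the measures $\nu_w$ of all cycles $w$ of $G_n(K)$ have the same moments up to
order~$n^{0.9}$.
\end{prop}
{\tt Proof.} For two cycles $w,w'$, put
$G=|w|^{-1}\log|\lambda(w)|-|w'|^{-1}\log|\lambda(w')|$. Lemma~\ref{l.K}(b) gives
$|G(\cA)|\le C\theta^n$. By~(\ref{eq.polylog}), each cycle is a concatenation of at most
$\log^Cn$ words of $K$ of length at most~$n$. Hence $\kappa(w,w')\le\log^Cn$, and
Lemma~\ref{l.small} gives $\max_B|G|\le\exp(-n/\log^Cn)$.

Locally, $G$ is the real part of a holomorphic function. If $\F=\re$, this function can be
chosen real on~$B$, because the leading eigenvalues are real there. The functions $G$ are
locally uniformly bounded and $\cD$ is connected. By the two-constants theorem, applied along a
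chain of balls, the same estimate, with a larger~$C$, holds on any given compact subset
of~$\cD$.

We use it on the circle $\{\cJ_\zeta:|\zeta|=R\}$, where $R=m+3$. Expanding~(\ref{eq.thouless})
in a Fourier series, we see that the $k$th moments of $\nu_w$ and $\nu_{w'}$ differ by at most
$2kR^k\exp(-n/\log^Cn)$. This difference is an integer multiple of $1/(|w||w'|)$. So it
vanishes for $k\le n^{0.9}$.
\eop

\begin{cor}\label{c.period}
If $K$ is infinite, then for large $n$ no word of $L_n(K)$ has a period at most~$n^{0.8}$.
\end{cor}
{\tt Proof.} Otherwise, for $n'=\lfloor n/2\rfloor$, the graph $G_{n'}(K)$ has a cycle $w$ of
length $q$ with $2q\le(n')^{0.9}$. We use the ``magic formula'' of~\cite{DKS}: the
discriminant $\Delta$ of $J_{w^\infty}$, which is a monic polynomial of degree~$q$, satisfies
$\Delta(J_{w^\infty})=T^q+T^{-q}$. Hence $\int\Delta^2d\nu_w=2$.

Let $w'$ be another cycle. The symmetric matrix $\Delta(J_{w'^\infty})$ has ones on the
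diagonals~$\pm q$. The mean sum of squares in its rows is $\int\Delta^2d\nu_{w'}$, which equals
$2$ by Proposition~\ref{p.mom}. So this matrix also equals $T^q+T^{-q}$. It commutes with
$J_{w'^\infty}$, which means that $w'^\infty$ has period~$q$. Every edge lies on a cycle, so
all sequences of $K$ have period~$q$, and $K$ is finite.
\eop

\subsect{4.3. Linear complexity}

Assume that $K$ is infinite, and let $X\subset K$ be a minimal subshift. By
Corollary~\ref{c.period} it is not periodic. Write $s=s_X$ and $G_n=G_n(X)$. The graph $G_n$ is
strongly connected. Let $q(n)$ be the greatest common divisor of the lengths of its cycles. A
number $q$ divides $q(n)$ if and only if the vertices can be labelled by $\z/q\z$ so that the
label increases by one along each edge.

\begin{prop}\label{p.linear}
The function $s(n)$ is bounded. There is a sequence $n_j\to\infty$ such that every $q(n_j)$
divides~$q(n_1)$.
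\end{prop}
{\tt Proof.} We proceed in four steps. All lengths are assumed to be large.
\smallskip

1. {\em A word $W$ of length $l$ has at most $1+s(l)$ extensions by $L\le l^{0.7}$ letters on
each side. Consequently, $s(n)\le(\log\log n)^C$.}

Consider the tree of words $WF$ with $|F|<L$. Their suffixes of length $l$ are pairwise
different. This is clear for two words of the same length. For words of different lengths, a
coincidence would give a suffix of $W$ of length at least $l-L$ with a period less than~$L$,
contrary to Corollary~\ref{c.period}. Hence the total branching of the tree is at most~$s(l)$.
The left side is symmetric. Now apply Lemma~\ref{l.count} with $L=\lceil\log^4n\rceil$ and
$l=L^2$, and estimate $s(l)$ by~(\ref{eq.polylog}).
\smallskip

2. {\em The graph $G_n$ consists of long arcs and small clusters, and the passages through each
cluster form a forest.}

A vertex is {\em special} if it has at least two incoming or two outgoing edges. An {\em arc}
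is a path between special vertices with no special vertex inside. There are at most $3s(n)$
arcs. Put $\Lambda=\lceil\log^4n\rceil$, and choose $a=\Lambda^i$, $0\le i\le3s(n)$, so that no
arc has length in $(a,\Lambda a]$. By Step~1, $\Lambda a\le\sqrt n$. Call an arc {\em long} if
its length exceeds~$\Lambda a$. A {\em cluster} is a connected component, regardless of
orientation, of the graph formed by the special vertices and the other arcs. It has at most
$b=3s(n)a$ edges.

Every unoriented cycle in a cluster has as many forward edges as backward ones. Otherwise the
central part of length $n-2b$ of one of its vertices would have a period at most~$b$. So there
is a {\em height} function $H$ on the cluster, with values in $[0,b]$, that increases by one
along each edge. In particular, every two-sided walk alternates between long arcs and clusters.

Place each vertex $Y$ of the cluster at the positions $H(Y)+1,\dots,H(Y)+n$. Adjacent vertices
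agree where they overlap. Hence all vertices carry the same word $W$ at the positions
$b+1,\dots,n$. An incoming long arc $I$ determines the word $P_I$ of length $\Lambda a$ that
precedes~$W$. The last $b+1$ letters of $P_I$, together with~$W$, determine an interior vertex
of~$I$, namely the one of height~$-1$. So these suffixes are different for different arcs. In
the same way, each outgoing long arc $O$ determines a word $F_O$, and the prefixes of length
$b+1$ of these words are different.

A {\em passage} is a path that occurs in $X$ and goes along some $I$, through the cluster, and
along some~$O$. It is determined by the pair $(I,O)$, and it contains the word $P_IWF_O$. Let
$\Gamma$ be the bipartite graph whose vertices are the incoming and the outgoing arcs and whose
edges are the passages. A cycle in $\Gamma$ would give a circuit with margin $\Lambda a$, depth
$b+1$, size $k\le3s(n)$, and complexity at most $Cs(n)\log^3n$. Proposition~\ref{p.circuit}
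would then give $\Lambda\le Cs(n)^4\log^3n$, contrary to Step~1. Thus $\Gamma$ is a forest.
\smallskip

3. {\em For $n^+=n+b+1$ we have $s(n^+)\le s(n)$. If equality holds, then $q(n^+)$
divides~$q(n)$.}

Let there be $N$ long arcs and $N'$ clusters. Since $s(n)$ is the number of edges of $G_n$
minus the number of vertices, $s(n)\ge N-N'$. A left special word of length $n^+$ is a path
that starts in a cluster and ends inside an outgoing arc~$O$. Read backwards from~$O$, the
passages that end with $O$ form a tree with $\deg_\Gamma O$ leaves. Its branch points
correspond to these left special words, with the same numbers of extensions. By Step~2,
$$
s(n^+)\ =\ \sum_O(\deg_\Gamma O-1)\ \le\ (2N-N')-N\ \le\ s(n).
$$

If equality holds, then all the graphs $\Gamma$ are connected. Take a labelling of $G_{n^+}$
modulo $q(n^+)$. The first $b+1$ edges of a long arc form a vertex of $G_{n^+}$. Give its label
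to the beginning of the arc, and continue along the arc by adding one. For a passage $(I,O)$,
the difference between the label and $H$ is the same at the end of $I$ and at the beginning
of~$O$. Since $\Gamma$ is connected, this difference is one constant for all arcs of the
cluster. Label the cluster by $H$ plus this constant. This gives a labelling of~$G_n$ modulo
$q(n^+)$.
\smallskip

4. {\em Conclusion.} Choose $n_1$ at which $s$ attains its minimum over all sufficiently
large~$n$, and put $n_{j+1}=n_j^+$. By Step~3, $s(n_j)=s(n_1)$ and $q(n_j)$ divides $q(n_1)$.
Prefixes of left special words are left special, and $n_{j+1}-n_j\le\sqrt{n_j}$. So Step~1
gives $s(n)\le m\,s(n_1)(1+s(n_1))$ for $n_j\le n\le n_{j+1}$.
\eop

\sect{5. Periodicity and invariant norms}

\subsect{5.1. Extremal sequences are periodic}

\begin{theorem}\label{th.finite}
For almost every $\cA\in\cD_\F$, the set $K$ is finite.
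\end{theorem}
{\tt Proof.} Suppose that $K$ is infinite, and take $X$ and $n_j$ as in subsection~4.3. We show
that the density of states of $X$ has a distribution function with finitely many values. Step~1
is in the spirit of the zero measure theorem of Damanik and Lenz~\cite{DL}, but does not use
their condition on frequencies.

Let $\mu$ be an ergodic measure on~$X$, and let $\nu$ be the density of states of the
operators~$J_x$. For any invariant measure on~$X$, the frequencies of words of length $n+1$
form a circulation on~$G_n$, and hence a convex combination of cycles. By
Proposition~\ref{p.mom}, all invariant measures therefore have the same density of
states~$\nu$. Moreover, its moments agree with those of the cycles of $G_n$ up to
order~$n^{0.9}$.

By the Thouless formula, $\gamma(t)=\int\log|t-t'|\,d\nu(t')$ is the Lyapunov exponent. It is
nonnegative, so $\nu$ has no atoms. Kotani's theorem~\cite{Ko} states that, for an ergodic
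aperiodic potential with finitely many values, $\gamma(t)>0$ for almost all $t\in\re$.
\smallskip

1. {\em For almost every $t$, there are $n$ and an interval around $t$ that does not meet the
spectrum of $J_x$ for any two-sided walk $x$ in~$G_{2n}$.}

For a word $W$ of~$X$, let $D_W$ be the characteristic polynomial of the finite Jacobi matrix
with diagonal~$W$. As $|W|\to\infty$, the distribution of its zeros tends to~$\nu$, because
every limit of empirical measures is invariant. Hence $|W|^{-1}\log|D_W|\to\gamma$ in
$L^1_{\rm loc}(\re)$. By upper semicontinuity of the logarithm, we also have
$\log|D_W(t)|\le(\gamma(t)+o(1))|W|$ for each fixed~$t$.

By Proposition~\ref{p.linear}, $G_{2n}$ has $O(n)$ edges and $O(1)$ arcs. Cut the arcs into a
bounded number of paths with at most $n$ edges each. These paths read words of~$X$. A walk that
uses an edge of such a path goes through the whole path. So each position $j$ of $x$ lies in an
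interval $[j_1,j_2]\supset[j-n,j+n]$ of length at most $3n$ on which $x$ reads one of these
words.

The number of these words is bounded. Hence, along a subsequence of $n$ and for almost
all~$t$, we have $\log|D_W(t)|=\gamma(t)|W|+o(n)$ for all of them. By Cramer's rule, a solution
of $J_x\psi=t\psi$ satisfies
$$
|\psi_j|\ \le\ \Bigl|\frac{D_{(j,j_2]}(t)}{D_{[j_1,j_2]}(t)}\Bigr|\,|\psi_{j_1-1}|\ +\
\Bigl|\frac{D_{[j_1,j)}(t)}{D_{[j_1,j_2]}(t)}\Bigr|\,|\psi_{j_2+1}| .
$$
Both coefficients are at most $\exp(-n\gamma(t)+o(n))$. If $\gamma(t)>0$, fix $n$ for which all
these coefficients are less than~$1/4$. There are finitely many of them, so this remains true
on an interval around~$t$. On this interval every solution satisfies
$|\psi_j|\le\frac12\max_{|i-j|\le3n}|\psi_i|$, so no nonzero solution is polynomially bounded.
By Schnol's theorem, the interval does not meet the spectrum.
\smallskip

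2. {\em For each such $t$, we have $\nu((-\infty,t))\in q(n_1)^{-1}\z$.}

Let $w$ be a cycle of $G_{n_j}$ with $j$ large. Both $\nu$ and $\nu_w$ are carried by
$[-m-2,m+2]$ with the interval from Step~1 removed. On this set, the indicator of
$(-\infty,t)$ is approximated by polynomials of degree $k$ with error $Ce^{-ck}$. Comparing
moments, we get
$$
\bigl|\nu_w((-\infty,t))-\nu((-\infty,t))\bigr|\ \le\ C\exp(-cn_j^{0.9}).
$$
The number $\nu_w((-\infty,t))$ belongs to $|w|^{-1}\z$, and $|w|\le Cn_j$. So this number is
the same for all cycles of $G_{n_j}$. Hence it belongs to
$q(n_j)^{-1}\z\subset q(n_1)^{-1}\z$. It remains to let $j\to\infty$.
\smallskip

Thus the continuous distribution function of $\nu$ takes only finitely many values on a dense
set. This is impossible.
\eop

\subsect{5.2. Dominant words and the Barabanov norm}

{\tt Proof of Theorem~\ref{th.main}.} By Theorem~\ref{th.finite}, it suffices to show that if
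$K$ consists of the orbits of $w_1^\infty,\dots,w_r^\infty$, then all tuples close to $\cA$
have dominant words. We then take for $\cU$ the union of these neighbourhoods.

Fix $n$ such that $Y_n=K$ and $G_n(K)$ is a disjoint union of cycles. Let
$x=w^\infty\notin K$. Call a position $j$ {\em irregular} if $x_j\dots x_{j+n}$ does not occur
in~$K$, and {\em forbidden} if it does not occur in~$Z$. There are forbidden positions, since
otherwise $x\in Y_n$. Between two consecutive forbidden positions, $x$ is a walk in $G_n(Z)$,
and an edge that lies on no cycle cannot be repeated. So the number $J\ge1$ of irregular
positions in a period is at most a constant times the number of forbidden ones. By compactness,
$\varphi\le-c$ at some position within a bounded distance of each forbidden one. Hence the sum
of $\varphi$ over a period is at most~$-c'J$.

For a nearby tuple $\cA'$, define $\varphi'$ with the same norm and the same number~$\rho$, and
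put $\rho'=\max_i|\lambda'(w_i)|^{1/|w_i|}$. As $\cA'\to\cA$, the function $\varphi'-\varphi$
tends to zero uniformly, and it changes by $O(\theta^k)$ when $x$ is changed outside $[-k,k]$.
The regular positions of a period form at most $J$ runs, and each run follows some
$w_i^\infty$. So the sum of $\varphi'-\varphi$ over a run of length $l$ is at most
$l\log(\rho'/\rho)+o(1)$, uniformly in~$l$. Each irregular position contributes
$\log(\rho'/\rho)+o(1)$. Therefore, for $\cA'$ close to~$\cA$,
\begin{equation}\label{eq.dom}
|\lambda'(w)|\ \le\ e^{-c'J/2}\,(\rho')^{|w|}.
\end{equation}
By~(\ref{eq.split}), $\rho(\cA')=\rho'$. The words $w_i$ that attain $\rho'$ are dominant.
\eop

{\tt Proof of Corollary~\ref{c.norm}.} We use the balancing of eigenvectors from~\cite{GP2}.
Assume that $\rho=1$. Let $w_1,\dots,w_r$ be the dominant words, and let $u_i,v_i$ be the
leading right and left eigenvectors of $A_{w_i}$, with $v_iu_i=1$. Apply the definition of
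dominance to words that contain high powers of the~$w_i$, and pass to the limit. We get
$|v_iA_wu_i|\le q$ unless $w$ is a power of~$w_i$, possibly empty. We also get that the numbers
$c_{ij}=\sup_w|v_jA_wu_i|$, $i\ne j$, have product at most $q$ along every cycle of distinct
indices. Hence the eigenvectors can be rescaled so that $c_{ij}\le q^{1/r}$ for all $i\ne j$.

Put $\|y\|=\sup_{j,w}|v_jA_wy|$. This is a norm by irreducibility. It is Barabanov, because
$v_jA_{w_j}$ is a unimodular multiple of~$v_j$. For the same reason we may omit the words $w$
that end with~$w_j$. Let $w$ be a long word that is not omitted. By~(\ref{eq.split})
and~(\ref{eq.dom}), either $A_w$ is small, or $w=w'w_i^kw''$ with $w_i$ dominant and $k$ large.
In the second case
$$
|v_jA_wy|\ \le\ |v_jA_{w''}u_i|\,|v_iA_{w'}y|+o(1)\|y\|\ \le\ (q^{1/r}+o(1))\,\|y\| .
$$
So only finitely many words are needed in the supremum.
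\eop

\sect{6. Examples}

Consider the cones
$$
Q_k=\Bigl\{y\in\co^d:\ \sum_{j\le k}|y_j|^2\ \ge\ \sum_{j>k}|y_j|^2\Bigr\},\qquad k=1,2 .
$$

\begin{prop}\label{p.cones}
If each $A_a$ is invertible and maps $Q_k\setminus\{0\}$ into the interior of $Q_k$ for
$k=1,2$, then $\cA\in\cD$.
\end{prop}
{\tt Proof.} Domination follows from the cone criterion of~\cite{BG}. It remains to show that
the set $\mathcal S$ of such matrices is connected. Put
$R_t={\rm diag}(1,t,t^2,\dots,t^2)$. If $A\in\mathcal S$, then $R_tAR_t\in\mathcal S$ for
$0<t\le1$. The set $\mathcal S$ lies in the connected set of invertible complex matrices whose
leading principal minors of orders $1$ and $2$ are nonzero. Join two matrices of $\mathcal S$
by a path in this larger set. For small~$t$, the map $A\mapsto R_tAR_t$ sends the whole path
into~$\mathcal S$.
\eop

For $d=2$, up to a change of basis, these are all tuples whose M\"obius maps send a closed disc
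into its interior. The images of the disc may overlap arbitrarily. Invertible positive
$2\times2$ matrices are a special case.

The set $\cD$ also contains every $2\times2$ tuple whose M\"obius maps freely generate a
Schottky group. Indeed, these tuples are dominated, they form a connected set~\cite{Ch}, and
some of them map a disc into its interior.

In any dimension, the totally positive matrices form a connected set, and their tuples are
dominated of all indices. So $\cD$ contains these tuples and their small complex perturbations.
In particular, consider continuous-time systems whose matrices are tridiagonal with positive
off-diagonal entries, and allow switching only at multiples of a fixed step. The resulting
discrete-time systems belong to~$\cD$.

\begin{remark}\label{r.open}
{\em Theorem~\ref{th.main} does not settle the conjecture outside~$\cD$. We use domination of
index two to obtain the product form $U(p)V(f)$ in Section~3. We use the connection with the
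families $\cT_z$ and $\cJ_\zeta$ to show that certain analytic functions of the tuple do not
vanish identically, and to compare moments. We do not know how to remove either assumption. In
particular, our proof does not cover all complex $2\times2$ tuples, nor all positive tuples
with $d\ge3$.}
\end{remark}

\sect{Appendix}

For $\F=\re$, put $E=\re^d$, $\hat A=A$, $\hat u=u$ and $\hat v=v$. For $\F=\co$, let $E$ be the
real space of Hermitian matrices, and put $\hat A(H)=AHA^*$, $\hat u=uu^*$ and
$\hat v(H)=vHv^*$. Let $M=m^{d^2}$.

\begin{lemma}\label{l.span}
For any $M$ different pasts, the vectors $\hat u(p)$ span $E$ for almost all tuples in~$B$.
\end{lemma}
{\tt Proof.} By analyticity, it suffices to find one tuple in $\cD$ for which the corresponding
determinant is nonzero. We use $\cT_z$ and~(\ref{eq.xi}). For $\F=\re$ the determinant is
Vandermonde.

Let $\F=\co$. Passing repeatedly to the largest branch of the tree of pasts, we find among them
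$p_0,p_1,\dots,p_{d^2}$ such that the orders $k_i$ of the series
$\eta_i=\xi_{p_i}-\xi_{p_0}$ at zero increase strictly. We need the determinant with entries
$\eta_i(z)^\alpha\eta_i(\bar z)^\beta$, $0\le\alpha,\beta<d$, not to vanish identically. It is
a power series in $z$ and~$\bar z$. Substitute $z^d$ for~$\bar z$. Then the entries have orders
$k_i(\alpha+d\beta)$, and the numbers $\alpha+d\beta$ are different. By the rearrangement
inequality, exactly one term of the determinant has the lowest order.
\eop

{\tt Proof of Proposition~\ref{p.entropy}.} Suppose that $N_K(n)=e^{hn+o(n)}$ with $h>0$.
\smallskip

1. {\em Many products lie near one hyperplane.} For words $P,F$ of length $n$, put
$\hat u_P=\hat u(\dots11P)$ and $\hat v_F=\hat v(F11\dots)$. If $PF$ occurs in~$K$, then
$\hat v_F(\hat u_P)=\pm1+O(\theta^n)$ by Lemma~\ref{l.K}. Keep the pairs with the more frequent
sign. By the Cauchy--Schwarz inequality, there are $e^{3hn+o(n)}$ triples $(P,F,F')$ for which
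both $PF$ and $PF'$ are kept.

If $\|\hat v_F-\hat v_{F'}\|\ge\theta^{n/2}$ for half of the triples, we fix a suitable pair
$(F,F')$ and get $e^{hn+o(n)}$ words $P$ with $\hat u_P$ within $C\theta^{n/2}$ of a
hyperplane. Otherwise we fix $(P,F')$ and get as many words $F$ with $\hat v_F$ within
$\theta^{n/2}$ of $\hat v_{F'}$, and hence of a hyperplane. By symmetry, we consider the first
case.

Let $\varepsilon>0$ be small and $N=4\lfloor\varepsilon n\rfloor$. Fix the most frequent prefix
of length $n-N$ of these words~$P$. We obtain $e^{hN+o(n)}$ words $w\in L_N(K)$ and a linear
functional $\chi$ of norm one on ${\rm End}\,E$ such that
\begin{equation}\label{eq.hyper}
|\chi(\hat A_w)|\ \le\ C\theta^{n/2}\|\hat A_w\| .
\end{equation}

2. {\em Some of these words form a grid.} Choose $b$ with $M^{1/b}<e^{h/4}$. For large~$l$,
any set of at least $e^{hl/2}$ words of length $l$ contains $M$ words with a common prefix
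followed by pairwise different blocks of length~$b$. Otherwise it would have at most
$m^bM^{l/b}$ elements. The same holds for suffixes.

Write our words as $w=\alpha\beta$ with $|\alpha|=|\beta|=N/2$. There are $e^{hN/2+o(n)}$ words
$\alpha$, each of which has $e^{hN/2+o(n)}$ continuations~$\beta$. Fix $\eta\in(0,1/4)$ with
$m^\eta<e^{h/16}$. For each such $\alpha$, the continuations have $e^{h\eta N+o(n)}$ different
suffixes of length $\lfloor\eta N\rfloor$. So $M$ of them have a common suffix of length at
most $\eta N$, preceded by different blocks of length~$b$. This suffix is the same for at least
$e^{7hN/16+o(n)}$ words~$\alpha$. These words have at least $e^{hN/8}$ prefixes of
length~$N/4$. So $M$ of them have a common prefix of length at most $N/4$, followed by
different blocks of length~$b$.

Delete the common prefix and the common suffix. We get words $w_{ij}=\alpha_i\beta_{ij}$,
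$1\le i,j\le M$, with $|\alpha_i|,|\beta_{ij}|\ge N/4$. The initial blocks of length $b$ of the
$\alpha_i$ are different. For each~$i$, the final blocks of length $b$ of the $\beta_{ij}$ are
different. We call such a list a {\em grid}.
\smallskip

3. {\em The contradiction.} Let $y_{ij}$ be the coordinate vector of the operator on $E$
induced by $A_{w_{ij}}/\lambda(w_{ij})$, and put $G=\det\sum_{i,j}y_{ij}y_{ij}^T$. The deleted
words change~(\ref{eq.hyper}) by a factor at most~$e^{CN}$, so
$G(\cA)\le e^{CN}\theta^{n/2}$.

On the other hand, consider any sequence of grids with $N\to\infty$. By~(\ref{eq.split}), along
a subsequence the matrices $A_{w_{ij}}/\lambda(w_{ij})$ converge uniformly on $B$ to
$\Pi_1(p_{ij},f_i)$. Here the futures $f_i$ are different, and for each $i$ the pasts $p_{ij}$
are different. By Lemma~\ref{l.span} and its counterpart for futures, the operators
$\hat u(p_{ij})\otimes\hat v(f_i)$ span ${\rm End}\,E$ at some point of~$B$. Hence
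$\max_BG\ge c$ for all grids with $N$ large. A grid has complexity $O(N)$, so
Lemma~\ref{l.small} gives $G(\cA)\ge e^{-CN}$. The constants do not depend on~$\varepsilon$,
and for small $\varepsilon$ the two estimates are incompatible.
\eop

{\tt Proof of Lemma~\ref{l.phase}.} Let $\F=\co$, and let $r_0$ be the radius of~$B$. Denote by
$B(r)$ the ball of radius $r$ centered at~$\cA$, and put
$$
\Omega(r)=\max_{B(r)}|\log z_W-\log z_W(\cA)| .
$$
By~(\ref{eq.thouless}), no limit of the pluriharmonic functions $|W|^{-1}\log|z_W|$ is constant
on~$\cD$. Hence $\Omega(r_0)$ and $\Omega(2r_0)$ are both comparable to~$|W|$. By the three
circles theorem, $\log\Omega$ is convex in $\log r$. So $\Omega(2r)\le C\Omega(r)$ for all
$r\le r_0$.

Choose $r$ with $\Omega(r)=C_3t$, where $C_3$ is a large constant. If $c$ is small, then
$c/|W|\le r\le r_0/100$. Put $F=z_WS_\omega/|z_W(\cA)|$. We have $|F(\cA)|\ge e^{-t}$ and
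$|S_\omega|\le Ck\le Ce^t$. Hence $|F|\le e^{Ct}$ on $B(100r)$.

By the Borel--Carath\'eodory inequality, at some point of $B(2r)$ we have
$|z_W|\le e^{-C_3t/2}|z_W(\cA)|$. At this point $|F|\le e^{-t}/2$. So $F$ varies by at least
$e^{-t}/2$ on $B(2r)$, and the same inequality gives $\max_{B(4r)}|\Rea F|\ge e^{-t}/8$.

Choose a ball $B'$ with $B(4r)\subset B'\subset B(10r)$ whose center and radius have
$O(\log|W|)$ binary digits. Apply Lemma~\ref{l.small} to the family of functions
$\Rea(z_WS_\omega)/\max_{4B'}|z_WS_\omega|$, indexed by the pairs $(\omega,B')$. For our pair,
the maximum on $B'$ is at least $e^{-Ct}$, and the complexity is at most
$\kappa(\omega)+C\log|W|$. This gives the required bound.
\eop

\end{document}
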